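\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Deficient points of holomorphic curves\\ and the median of three subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the sum of the deficiencies of points for a linearly non-degenerate holomorphic curve $\C\to\PP^n$, $n\ge2$. The classical defect relation bounds this sum by $1+\frac1n$, while elementary examples reach the value $1$. We show that the supremum lies strictly between these two numbers. For the lower bound we disprove a conjecture of Eremenko on the circular means of the median of three subharmonic functions. The conjecture fails for every order of growth larger than one.

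The examples are built with Runge's theorem. The improved defect relation comes from an approximate version of the Eremenko--Fuglede--Sodin theorem on lower envelopes, which is uniform in the number of functions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Deficient points of holomorphic curves}

Let $f=(f_0:\dots:f_n):\C\to\PP^n$ be a holomorphic curve, given by entire functions without common zeros. We always assume that $f$ is \emph{non-degenerate}, which means that $f_0,\dots,f_n$ are linearly independent, and we normalize $\|f(0)\|=1$. We write
\[
 I(r,g)=\frac1{2\pi}\int_0^{2\pi}g(re^{i\theta})\,d\theta
\]
for circular means. The characteristic of $f$ is $T(r)=I(r,\log\|f\|)$.

For a linear subspace $E\subset\PP^n$, let $\pi_E$ be the orthogonal projection of $\C^{n+1}$ whose kernel is the cone over $E$, and put
\begin{equation}\label{weil}
 \dist(x,E)=\frac{\|\pi_Ex\|}{\|x\|},\qquad \lambda_E(x)=\log\frac1{\dist(x,E)}\ge0 .
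\end{equation}
The proximity function and the deficiency of $E$ are
\[
 m(r,E)=I(r,\lambda_E\circ f),\qquad \delta(E,f)=\liminf_{r\to\infty}\frac{m(r,E)}{T(r)}\in[0,1].
\]

For hyperplanes in general position the deficiencies add up to at most $n+1$. This is the defect relation of Cartan \cite{Ca33} and Ahlfors \cite{Ah41}, and it is sharp. Our interest is in targets of the largest codimension, that is, in points. Let
\[
 D_n=\sup_f\ \sum_{a\in\PP^n}\delta(a,f),
\]
where the supremum is over all non-degenerate curves. A point is an intersection of $n$ hyperplanes, and so the theory of Cartan and Ahlfors gives $D_n\le1+\frac1n$; see \eqref{SMTpoints} below. For $n=1$ this is Nevanlinna's bound $2$, attained by $e^z$. For $n\ge2$ the curve $(e^z:1:z:\dots:z^{n-1})$ has a point of deficiency one. Thus
\begin{equation}\label{classical}
 1\le D_n\le 1+\frac1n .
\end{equation}
The question of the correct defect relation for targets of large codimension has been advertised by Eremenko. To our knowledge, neither inequality in \eqref{classical} has been improved for any $n\ge2$.

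\subsection{The median of three subharmonic functions}

Let $u_1,u_2,u_3$ be subharmonic in $\C$ with $u_j(0)=0$. At each point we arrange their values in increasing order, $v_1\le v_2\le v_3$, and we put $B(r)=\max_{|z|=r}v_3(z)$. Eremenko \cite{Er15} conjectured that
\begin{equation}\label{conj}
 \sup_{r>0}\frac{I(r,v_2)}{B(r)}\ge0,
\end{equation}
and, more strongly, that the upper limit of this ratio as $r\to0$ is non-negative. He proved the conjecture for homogeneous functions $u_j(re^{i\theta})=r^\rho h_j(\theta)$. He also pointed out that in the applications to holomorphic curves one may assume $u_j(z)\le|z|^\rho$ for some $\rho>0$.

The connection with \eqref{classical} is as follows. Let $u_1,u_2,u_3$ be the logarithms of the moduli of the coordinates of a curve in $\PP^2$. Then $T(r)=I(r,v_3)+O(1)$, and the proximity functions of the three coordinate points add up to $I(r,v_3)-I(r,v_2)+O(1)$. An inequality of the type \eqref{conj} would therefore bound the sum of the three deficiencies by $1$. On the other hand, $v_1+v_2+v_3$ is subharmonic and $v_1\le v_2$. For functions that vanish at the origin this gives
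\begin{equation}\label{half}
 I(r,v_2)\ge-\tfrac12\,I(r,v_3),
\end{equation}
which corresponds to the bound $\frac32$.

\subsection{Lower envelopes of subharmonic functions}

Passing from holomorphic curves to limits of normalized subharmonic functions is a method of Eremenko and Sodin \cite{ES91}; see \cite{Er02} for a survey. It rests on the following theorem, which is due in this generality to Eremenko, Fuglede and Sodin.

\begin{theorem}[\cite{EFS92}, see also {\cite[Theorem 8]{Er02}}]\label{thm:EFS}
Let $w_1,\dots,w_q$ be subharmonic in a plane domain. If $\min(w_i,w_j)$ is subharmonic for all $i,j$, then $\min(w_1,\dots,w_q)$ is subharmonic.
\end{theorem}

We also use two groups of standard facts.
\begin{itemize}
\item[(C)] A sequence of subharmonic functions in a domain that is locally uniformly bounded above has a subsequence which either tends to $-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$ and a.e.\ to a subharmonic function. A sequence that is bounded in $L^1$ is locally uniformly bounded above, and the second alternative holds for it. See \cite[\S3.2]{Ho94}.
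\item[(F)] Subharmonic functions are continuous in the fine topology, and non-empty finely open sets have positive area. In the plane, every fine neighborhood of a point contains arbitrarily small circles centered at that point. See \cite[Chapter 7]{AG01}.
\end{itemize}
By (F), an identity or non-strict inequality between finite maxima and minima of subharmonic functions holds everywhere as soon as it holds a.e.

\section{Statement of results}

\subsection{Three subharmonic functions}

Our first result says that \eqref{conj} is false, and that the constant in \eqref{half} is not the right one either.

\begin{theorem}\label{thm:three}\leavevmode
\begin{itemize}
\item[\rm(a)] For every $\rho>1$ there are continuous subharmonic functions $u_1,u_2,u_3$ in $\C$ with $|u_j(z)|\le|z|^\rho$, and a constant $c>0$, such that
\[
 I(r,v_2)\le-c\,B(r)<0\qquad\text{for all }r>0 .
\]
\item[\rm(b)] There is an absolute constant $\varepsilon>0$ such that any three subharmonic functions in $\C$ with $u_j(0)=0$ satisfy
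\[
 I(r,v_2)\ge-\left(\tfrac12-\varepsilon\right)I(r,v_3)\qquad\text{for some }r>0 .
\]
\end{itemize}
\end{theorem}

Part (a) disproves both forms of the conjecture, also under the additional growth assumption. The functions satisfy $u_j(2z)=2^\rho u_j(z)$. Hence the result of \cite{Er15} for homogeneous functions does not survive if the group of all dilations is replaced by a discrete subgroup.

\subsection{The defect relation for points}

Let $e_0,\dots,e_n$ be the coordinate points of $\PP^n$.

\begin{theorem}\label{thm:lower}
For every $n\ge2$ and every $\rho>n/2$ there is a non-degenerate holomorphic curve $f:\C\to\PP^n$ of order $\rho$ with
\[
 \sum_{j=0}^n\delta(e_j,f)>1 .
\]
\end{theorem}

In the opposite direction we improve the classical defect relation.

\begin{theorem}\label{thm:upper}
For every $n\ge2$ there is $\varepsilon_n>0$ such that every non-degenerate holomorphic curve $f:\C\to\PP^n$ satisfies
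\[
 \sum_{a\in\PP^n}\delta(a,f)\le1+\frac1n-\varepsilon_n .
\]
\end{theorem}

No assumption is made on the growth of $f$, or on the number and the position of the points.

\begin{corollary}
We have $1<D_n<1+\frac1n$ for every $n\ge2$.
\end{corollary}

\begin{remark}
We do not determine $D_n$. The constants in Theorems \ref{thm:three}(b) and \ref{thm:upper} come from a compactness argument and are not explicit.
\end{remark}

\begin{remark}\label{rem:order}
Some lower bound on the order is needed in Theorem \ref{thm:lower}. Edrei \cite{Ed73} proved that the deficiencies of a meromorphic function of lower order at most $\frac12$ add up to at most $1$. By Lemma \ref{lem:proj} below, the same is true for the deficiencies of points of a curve of lower order at most $\frac12$.
\end{remark}

\subsection{Outline of the proofs and plan of the paper}

A homogeneous subharmonic function of order $\rho$ cannot be negative in a sector of opening larger than $\pi/\rho$. This obstruction disappears if the sector is cut into bounded islands by thin channels, in which the function is allowed to be very large. We stagger the channels so that they occupy a small part of \emph{every} circle. The functions are then added one at a time, each of them dominating the earlier ones in a sector of its own and lying below them on its islands.

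The use of approximation theory to prescribe the behavior of a function of finite order on a self-similar family of islands goes back to Arakelyan \cite{Ar66}. That the two signs can be very unevenly distributed for functions of rapid growth is known from the work of Nazarov, Polterovich and Sodin \cite{NPS05}. Our construction is in Section \ref{sec:constr}, and Theorems \ref{thm:three}(a) and \ref{thm:lower} are deduced in Section \ref{sec:lower}.

For the upper bounds, suppose that the sum of the deficiencies is close to $1+\frac1n$. By Cartan's theorem, a curve that comes near a deficient point $a$ can then hardly be closer to a line through $a$ and a second deficient point than it is to $a$. In the limit this is the hypothesis of Theorem \ref{thm:EFS}. It follows that $T(r)-\sum_am(r,a)$ is almost convex in $\log r$. But this function is close to $-T(r)/n$, and we reach a contradiction on a suitable range of radii. The approximate form of Theorem \ref{thm:EFS} that makes this work is proved in Section \ref{sec:local}. Section \ref{sec:upper} contains the proofs of Theorems \ref{thm:three}(b) and \ref{thm:upper}.

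\section{Construction of the subharmonic functions}\label{sec:constr}

\subsection{Setup and statement}

Throughout this section $n\ge2$ and $\rho>n/2$ are fixed, and $\C^*=\C\setminus\{0\}$. We call a function $g$ on $\C^*$ \emph{automorphic} if $g(2z)=2^\rho g(z)$, and we put
\[
 \mu_r(g)=r^{-\rho}I(r,g).
\]
A continuous automorphic function is $O(|z|^\rho)$. If it is subharmonic in $\C^*$, then the origin is a removable singularity, and the function becomes continuous and subharmonic in $\C$ with the value $0$ at $0$.

\begin{proposition}\label{prop:constr}
There are continuous automorphic subharmonic functions $u_0=0,u_1,\dots,u_n$ such that
\[
 U=\max_iu_i\qquad\text{and}\qquad\phi_j=U-\max_{i\ne j}u_i,\quad j=0,\dots,n,
\]
satisfy $\inf_r\mu_r(\phi_j)>0$ for every $j$, and
\begin{equation}\label{excess}
 \sum_{j=0}^n\inf_{r>0}\mu_r(\phi_j)>\sup_{r>0}\mu_r(U).
\end{equation}
\end{proposition}

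Fix $\sigma$ with $n/2<\sigma<\rho$. We use the sectors
\begin{align*}
 \Sigma_k&=\Big\{re^{i\theta}\in\C^*:\ \Big|\theta-\frac{2\pi k}n\Big|<\frac\pi{2\sigma}\Big\},&&1\le k\le n,\\
 F_k&=\Big\{re^{i\theta}\in\C^*:\ \frac{2\pi(k+1)}n-\frac\pi{2\sigma}\le\theta\le2\pi+\frac\pi{2\sigma}\Big\},&&0\le k\le n-1,
\end{align*}
and we put $F_n=\emptyset$. Closures are taken in $\C^*$. Since $\pi/\sigma<2\pi/n$, we have
\begin{equation}\label{nested}
 \overline{\Sigma_k}\cap F_k=\emptyset,\qquad\overline{\Sigma_k}\cup F_k\subset F_{k-1},\qquad1\le k\le n.
\end{equation}
The set $\Gamma_k=\C^*\setminus(\overline{\Sigma_k}\cup F_k)$ consists of one or two open sectors. We measure subsets of circles by normalized arc length. Then $\Gamma_1$ meets every circle $|z|=r$ in a set of measure
\[
 \gamma=\frac2n-\frac1\sigma\in(0,1).
\]

Finally, let $g_k(re^{i\theta})=r^\rho\cos^{\rho/\sigma}\big(\sigma(\theta-2\pi k/n)\big)$ in $\Sigma_k$, and $g_k=0$ elsewhere. In $\Sigma_k$ this is the power $\rho/\sigma>1$ of a positive harmonic function that vanishes on $\partial\Sigma_k$ and has no critical points. Thus $g_k$ is subharmonic in $\C$, and on every closed subsector $\Sigma'\subset\Sigma_k$ we have
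\begin{equation}\label{slack}
 \Delta g_k\ge c\,|z|^{\rho-2},\qquad c=c(\Sigma')>0 .
\end{equation}

\subsection{Islands}

\begin{lemma}\label{lem:islands}
Let $1\le k\le n$ and $A,\eta,\epsilon>0$. There are a closed set $K^*\subset\Gamma_k$ and a smooth automorphic function $w$ on $\C^*$ with the following properties.
\begin{itemize}
\item[\rm(a)] $\Gamma_k\setminus K^*$ meets every circle $|z|=r$ in a set of measure at most $\epsilon$.
\item[\rm(b)] $w$ is harmonic outside a closed subsector of $\Sigma_k$.
\item[\rm(c)] $w\le-A|z|^\rho$ on $K^*$, and $|w|\le\eta|z|^\rho$ on $F_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose disjoint closed arcs $J_1,\dots,J_N$ in $\Gamma_k\cap\{|z|=1\}$, each of measure at most $\epsilon/2$, that cover this set up to measure $\epsilon/2$. Put
\[
 K=\bigcup_{i=1}^N\Big\{r\zeta:\ \zeta\in J_i,\ \ \frac iN\le\log_2r\le\frac iN+1-\frac1{2N}\Big\},\qquad K^*=\bigcup_{j\in\mathbb Z}2^jK .
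\]
The arc $rJ_i$ lies in $K^*$ unless $\log_2r\in(\frac iN-\frac1{2N},\frac iN)$ modulo $1$. For a given $r$ this happens for at most one $i$, and (a) follows.

The set $K^*$ is a union of disjoint closed annular rectangles that accumulate only at $0$ and $\infty$. Therefore
\[
 X=F_k\cup K^*\cup\{0,\infty\}
\]
is a compact subset of the Riemann sphere with connected complement, and $X\setminus K$ is compact as well. Take a point $p\in\Sigma_k$ and an integer $m>\rho$, and let $Q(z)=z^m/(z-p)^m$. Then $|Q(z)|\le C\min(1,|z|^m)$ on $X$.

Let $A'=1+A\max_K|z|^\rho$. The function that equals $-A'/Q$ near $K$ and $0$ near $X\setminus K$ is holomorphic in a neighborhood of $X$. By Runge's theorem we can approximate it on $X$, with an arbitrarily small error $\epsilon'$, by a rational function $R_0$ whose only pole is $p$. Then $R=QR_0$ has its only pole at $p$, vanishes at $0$ to order at least $m$, and satisfies
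\begin{equation}\label{runge}
 |R+A'|\le C\epsilon'\ \text{ on }K,\qquad|R(z)|\le C\epsilon'\min(1,|z|^m)\ \text{ on }X\setminus K .
\end{equation}
Here $C$ does not depend on $\epsilon'$.

Let $w_0$ be a smooth function that agrees with $\Re R$ outside a small closed disk around $p$ contained in $\Sigma_k$. Define
\[
 w(z)=\sum_{j\in\mathbb Z}2^{j\rho}\,w_0(2^{-j}z).
\]
Since $0<\rho<m$, we have $\sum_j2^{j\rho}\min(1,|2^{-j}z|^m)\le C|z|^\rho$, and so the series converges locally uniformly in $\C^*$. Near any given point all but finitely many terms are harmonic. Hence $w$ is smooth and automorphic, and (b) holds.

By \eqref{runge} we have $|w|\le C\epsilon'|z|^\rho$ on $F_k$ and $w\le-A'+C\epsilon'$ on $K$. For small $\epsilon'$ this gives (c) on $F_k$ and on $K$, and then on $K^*$ by automorphy.
\end{proof}

\subsection{Proof of Proposition \ref{prop:constr}}

\begin{proof}
Let $\eta=\gamma/(8n^2)$, $u_0=0$ and $\tau_0=0$. We construct $u_1,\dots,u_n$ and numbers $\tau_1,\dots,\tau_n$ by induction. We write
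\[
 U_k=\max_{i\le k}u_i,\qquad\phi_j^k=U_k-\max_{i\le k,\ i\ne j}u_i\quad(0\le j\le k,\ k\ge1).
\]
For $k=1,\dots,n$ and all $r>0$ we will have
\begin{align}
 &|u_k|\le\eta|z|^\rho\quad\text{on }F_k,\label{ind1}\\
 &|\mu_r(U_k)-\tau_k|\le\eta,\qquad\tau_k\ge\tau_{k-1}+1,\label{ind2}\\
 &\mu_r(\phi_0^1)\ge\gamma-\eta,\qquad\mu_r(\phi_j^k)\ge\mu_r(\phi_j^{k-1})-3\eta\quad(j<k,\ k\ge2).\label{ind3}
\end{align}

\emph{Definition of $u_k$.} Suppose that $u_0,\dots,u_{k-1}$ are known. Choose $A\ge1$ with $|u_j|\le A|z|^\rho$ for all $j<k$. Apply Lemma \ref{lem:islands} with $\epsilon=\eta/(2A)$ to get $K^*$ and $w$.

Let $W$ be equal to $w$ in $\Sigma_k$ and to $\max(U_{k-1},w)$ elsewhere. Then $\mu_r(W)$ is a continuous function of $\log_2r$ with period one. Choose a smooth function $\beta$ with period one such that
\[
 |\beta(\log_2r)+\mu_r(W)|\le\eta/2\qquad\text{for all }r.
\]
Let $\xi$ be a smooth function on the unit circle with mean one and with support in $\Sigma_k$, and put $b(r\zeta)=r^\rho\beta(\log_2r)\,\xi(\zeta)$ for $|\zeta|=1$. We define
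\[
 u_k=Mg_k+w+b,\qquad\tau_k=M\mu_1(g_k),
\]
with a large constant $M$.

The Laplacian of $w+b$ is $O(|z|^{\rho-2})$ and is supported in a closed subsector of $\Sigma_k$. By \eqref{slack}, $u_k$ is subharmonic if $M$ is large. Outside $\Sigma_k$ we have $u_k=w$, so that \eqref{ind1} holds.

\emph{Proof of \eqref{ind2}.} The function
\[
 U_k-(Mg_k+W+b)
\]
vanishes outside $\Sigma_k$. In $\Sigma_k$ it equals $(U_{k-1}-w-b-Mg_k)^+$. This is at most $(C|z|^\rho-Mg_k)^+$, with $C$ independent of $M$. So its $\mu_r$-mean tends to $0$ as $M\to\infty$, uniformly in $r$. Since $\mu_r(b)=\beta(\log_2r)$, we obtain \eqref{ind2} for large $M$.

\emph{Proof of \eqref{ind3}.} If $k=1$, then $\phi_0^1=\max(-u_1,0)\ge|z|^\rho$ on $K^*$, and the first inequality follows from Lemma \ref{lem:islands}(a).

Let $k\ge2$ and $j<k$. On $K^*$ we have $u_k\le\min_{i<k}u_i$, and so $\phi_j^k=\phi_j^{k-1}$ there. On $\overline{\Sigma_k}\cup F_k$ we have $\phi_j^{k-1}\le2\eta|z|^\rho$, by \eqref{nested} and \eqref{ind1}. The rest of each circle has measure at most $\epsilon$, and on it $\phi_j^{k-1}\le2A|z|^\rho$. As $\phi_j^k\ge0$, the mean decreases by at most $2\eta+2A\epsilon=3\eta$. This completes the induction.

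\emph{Conclusion.} Since $\phi_j^j=U_j-U_{j-1}$ for $j\ge1$, the properties \eqref{ind2} and \eqref{ind3} show that the functions $\phi_j=\phi_j^n$ satisfy
\begin{align*}
 \mu_r(\phi_0)&\ge\gamma-\eta-3(n-1)\eta,\\
 \mu_r(\phi_j)&\ge\tau_j-\tau_{j-1}-2\eta-3(n-1)\eta,\qquad1\le j\le n .
\end{align*}
All these lower bounds are positive. We add them and use $\mu_r(U)\le\tau_n+\eta$. It follows that the left-hand side of \eqref{excess} exceeds the right-hand side by at least
\[
 \gamma-(3n^2+2n-1)\eta\ge\gamma-4n^2\eta=\gamma/2 .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:three}(a) and \ref{thm:lower}}\label{sec:lower}

\subsection{Proof of Theorem \ref{thm:three}(a)}

\begin{proof}
Take the three functions of Proposition \ref{prop:constr} with $n=2$. After multiplying them by a small positive constant we may assume that $|u_j|\le|z|^\rho$. We have $U=v_3$ and $\phi_0+\phi_1+\phi_2=v_3-v_2$. Therefore \eqref{excess} gives $I(r,v_2)\le-cr^\rho$ for all $r$, with some $c>0$. Since $u_0=0$ we have $U\ge\phi_1$, so that $0<B(r)\le r^\rho$. The claim follows.
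\end{proof}

\subsection{From subharmonic to entire functions}

We use the approximation theorem of Yulmukhametov \cite{Yu85} in the following form. If $u$ is subharmonic in $\C$ and of finite order, then there is an entire function $F$ such that $\log|F(z)|-u(z)=O(\log|z|)$ as $z\to\infty$ outside a union of disks whose radii have a finite sum.

\begin{lemma}\label{lem:entire}
If $u$ is continuous, automorphic and subharmonic, then there is an entire function $F$ with $I\big(r,\big|\log|F|-u\big|\big)=o(r^\rho)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $F$ be as above. For every large $r$ there are radii $r'\in(r-1,r)$ and $r''\in(r,r+1)$ whose circles avoid the exceptional disks. By automorphy the functions $z\mapsto r^{-\rho}u(rz)$ are uniformly bounded and equicontinuous on $|z|\le2$.

On $|z|=r$ the function $\log|F|$ is at most the Poisson integral of its values on $|z|=r''$. Since $r''/r\to1$, this gives $\log|F|\le u+o(r^\rho)$ uniformly on $|z|=r$. On the other hand,
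\[
 I(r,\log|F|)\ge I(r',\log|F|)\ge I(r,u)-o(r^\rho).
\]
The two estimates together prove the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Let $u_0,\dots,u_n$ be as in Proposition \ref{prop:constr}. Put $f_0=1$, and for $j\ge1$ let $f_j$ be the entire function that Lemma \ref{lem:entire} associates with $u_j$. These functions have no common zeros, and a constant factor gives $\|f(0)\|=1$. By Lemma \ref{lem:entire},
\[
 T(r)=I(r,U)+o(r^\rho),\qquad m(r,e_j)=I(r,\phi_j)+o(r^\rho).
\]
Since $U\ge\phi_1$, the characteristic is comparable to $r^\rho$, and $f$ has order $\rho$. Moreover,
\[
 \delta(e_j,f)\ge\frac{\inf_r\mu_r(\phi_j)}{\sup_r\mu_r(U)}>0 .
\]
By \eqref{excess} the sum of these numbers exceeds $1$.

Finally, a linear relation that involves $f_j$ would give $|f_j|\le C\max_{i\ne j}|f_i|$. Then $m(r,e_j)$ would be bounded, which is not the case. So $f$ is non-degenerate.
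\end{proof}

\section{An approximate theorem on lower envelopes}\label{sec:local}

\subsection{Systems of subharmonic functions}

We write $\wedge$ and $\vee$ for minimum and maximum.

\begin{definition}\label{def:system}
Let $\A$ be a finite set with at least two elements, and let $C_0\ge0$. A \emph{system with slack $C_0$} in a domain consists of subharmonic functions $u$, $w_a$ and $w_{ab}=w_{ba}$, for $a,b\in\A$ with $a\ne b$, such that
\[
 w_a\le u\le w_a\vee w_b+C_0,\qquad w_{ab}\le w_a\wedge w_b .
\]
Only the functions $w_{ab}$ are allowed to be identically $-\infty$. The system is \emph{exact} if $C_0=0$. Outside a polar set we define
\begin{gather*}
 \phi_a=u-w_a,\qquad\phi=\sum_a\phi_a,\qquad v=u-\phi,\\
 d_{ab}=\min\{u-w_a\wedge w_b,\ w_a\wedge w_b-w_{ab}\},\qquad d=\max_{a\ne b}d_{ab}.
\end{gather*}
\end{definition}

Note that $0\le d\le\phi$. In an exact system at most one $\phi_a$ is positive at each point, and $v=\min_aw_a$. For $G\subset\A$ we put $\phi_G=\sum_{a\in G}\phi_a$.

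\begin{lemma}\label{lem:exact}
The following hold in an exact system.
\begin{itemize}
\item[\rm(a)] For every $G\subset\A$, the function $2u-\phi_G$ is subharmonic.
\item[\rm(b)] If $d_{ab}=0$ a.e., then $w_a\wedge w_b$ is subharmonic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This observation is due to Eremenko and Sodin \cite{ES91}. For $a\ne b$ the function $(u+w_a)\wedge(u+w_b)=w_a+w_b$ is subharmonic. By Theorem \ref{thm:EFS}, so is $\min_{a\in G}(u+w_a)=2u-\phi_G$. The case $G=\emptyset$ is trivial.

(b) The function $p=w_a\wedge w_b$ is upper semicontinuous and finely continuous. It suffices to show that at every point $z$ it satisfies the sub-mean value inequality on some arbitrarily small circles.

If $p(z)=w_{ab}(z)$, this follows from $p\ge w_{ab}$. Otherwise $z$ belongs to the finely open set $O=\{w_{ab}<p\}$. The finely open set $\{w_{ab}<p<u\}$ has zero area by assumption, and so it is empty by (F). Thus $p=u$ on $O$. By (F) again, $O$ contains arbitrarily small circles centered at $z$. On these circles the inequality for $p$ is the inequality for $u$.
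\end{proof}

\subsection{The local inequality}

Let $\D_R=\{|z|<R\}$. We fix once and for all a smooth function $\chi\ge0$ with compact support in $\D_1$ and with $\int\chi=1$. Integrals over plane sets are with respect to area. The \emph{size} of a system in $\D_2$ is
\[
 S=(\Delta u)(\D_2)+\int_{\D_2}\phi .
\]
Clearly
\begin{equation}\label{trivial}
 \Big|\int v\,\Delta\chi\Big|\le C\,S
\end{equation}
with an absolute constant $C$.

Subtracting one harmonic function from all members of a system does not change $S$, $\phi$, $d$ or $\int v\Delta\chi$. If $S<\infty$, we may therefore assume that $u$ is the logarithmic potential of its Riesz measure in $\D_2$. We then call the system \emph{normalized}. In a normalized system the functions $u$, $w_a$ and $2u-\phi_G$ have $L^1(\D_2)$-norm at most $CS$.

The main point of the next lemma is that the constant does not depend on $\A$.

\begin{lemma}\label{lem:local}
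For every $\eta>0$ there is $C_\eta$ such that every exact system in $\D_2$ of finite size satisfies
\begin{equation}\label{local0}
 \int v\,\Delta\chi\ge-\eta S-C_\eta\int_{\D_2}d .
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. By \eqref{trivial} and homogeneity there is a sequence of normalized exact systems, indexed by $\nu$, with
\begin{equation}\label{contra}
 S^\nu=1,\qquad\int_{\D_2}d^\nu\to0,\qquad\int v^\nu\Delta\chi<-\eta .
\end{equation}
In each system we number the indices $a=1,2,\dots$ so that $m_a^\nu=\int_{\D_1}\phi_a^\nu$ is non-increasing in $a$. We continue the list by putting $w_a^\nu=u^\nu$, and $w_{ab}^\nu=w_a^\nu\wedge w_b^\nu$ for the new pairs. This does not change $\phi^\nu$ or $d^\nu$. Note that $\sum_am_a^\nu\le1$ and $m_a^\nu\le1/a$.

\emph{Step 1: finitely many indices.} By (C) and a diagonal argument we may assume that $u^\nu\to u$ and $w_a^\nu\to w_a$ in $L^1_{\rm loc}(\D_2)$ and a.e., and that $w_{ab}^\nu\to w_{ab}$ a.e. Here $w_{ab}$ is subharmonic or identically $-\infty$.

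For each $N\ge2$, the limits with $a,b\le N$ form an exact system. By \eqref{contra} and Fatou's lemma it has $d_{ab}=0$ a.e. Lemma \ref{lem:exact}(b) and Theorem \ref{thm:EFS} show that $\min_{a\le N}w_a$ is subharmonic. Hence
\begin{equation}\label{head}
 \lim_{\nu\to\infty}\int\Big(u^\nu-\sum_{a\le N}\phi_a^\nu\Big)\Delta\chi\ge0 .
\end{equation}

\emph{Step 2: the tail.} We claim that
\begin{equation}\label{tail}
 \lim_{N\to\infty}\ \limsup_{\nu\to\infty}\ \sum_{a>N}m_a^\nu=0 .
\end{equation}
Otherwise, along a subsequence, there are $N_\nu\to\infty$ with $\sum_{a>N_\nu}m_a^\nu\ge c>0$.

Let $\xi_1,\xi_2,\dots$ be dense in the unit ball of $C_0(\D_1)$. For independent uniformly distributed signs $s_a=\pm1$ we have
\[
 \mathbb E\sum_{i\ge1}2^{-i}\Big|\sum_{a>N_\nu}s_a\int\phi_a^\nu\,\xi_i\Big|^2\le\sum_{a>N_\nu}(m_a^\nu)^2\le\frac1{N_\nu}.
\]
So we can split the indices $a>N_\nu$ into two sets $G_\nu$ and $G'_\nu$ in such a way that $\phi^\nu_{G_\nu}-\phi^\nu_{G'_\nu}\to0$ weakly in $\D_1$.

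By Lemma \ref{lem:exact}(a) and (C), both $\phi^\nu_{G_\nu}$ and $\phi^\nu_{G'_\nu}$ converge in $L^1(\D_1)$ along a further subsequence. The two limits are equal. Their minimum is zero, because $\phi^\nu_{G_\nu}\wedge\phi^\nu_{G'_\nu}=0$. Thus both limits vanish, and this contradicts $c>0$. We have proved \eqref{tail}.

It follows from \eqref{head} and \eqref{tail} that $\liminf_\nu\int v^\nu\Delta\chi\ge0$, contrary to \eqref{contra}.
\end{proof}

A slack costs only an additive constant.

\begin{lemma}\label{lem:slack}
Given $\eta>0$, $\A$ and $C_0$, there is $K_0\ge0$ such that every system in $\D_2$ of finite size, with index set $\A$ and slack $C_0$, satisfies
\begin{equation}\label{local1}
 \int v\,\Delta\chi\ge-2\eta S-C_\eta\int_{\D_2}d-K_0 .
\end{equation}
Here $C_\eta$ is the constant of Lemma \ref{lem:local}. If $C_0=0$ one can take $K_0=0$.
\end{lemma}

\begin{proof}
The last statement follows from Lemma \ref{lem:local}. Suppose that \eqref{local1} fails with $K_0=\nu$ for a normalized system of size $S^\nu$, for $\nu=1,2,\dots$. Then $S^\nu\to\infty$ by \eqref{trivial}.

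Divide all functions by $S^\nu$. By (C), a subsequence converges to a system in the sense of Step 1 above. This system is exact, since $C_0/S^\nu\to0$. By Fatou's lemma and the lower semicontinuity of the mass of open sets, it has size at most one and satisfies
\[
 \int v\,\Delta\chi\le-2\eta-C_\eta\int_{\D_2}d .
\]
This contradicts \eqref{local0}.
\end{proof}

\subsection{Circular means}

For a system in $\C$ we put
\[
 \T(t)=I(e^t,u),\qquad\Phi(t)=I(e^t,\phi),\qquad\mathcal D(t)=I(e^t,d).
\]
The function $\T$ is convex and non-decreasing, and $\T'$ denotes its right derivative. From now on $n\ge2$ is given, and we use Lemma \ref{lem:slack} with $\eta=10^{-6}/n$.

\begin{proposition}\label{prop:window}
There is $\varepsilon\in(0,1)$, depending only on $n$, with the following property. Consider a system in $\C$ with $\T\ge0$, and let $K_0$ be its constant from Lemma \ref{lem:slack}. Let $t\in\mathbb R$ and $h>0$, and put $T_0=\T(t)$. Suppose that
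\begin{equation}\label{window}
 T_0>0,\qquad\T(t-h)=\tfrac12T_0,\qquad\T(t+\tfrac h2)\le2T_0,\qquad K_0\le\varepsilon T_0 .
\end{equation}
Then the inequalities
\begin{equation}\label{nearly}
 \Phi\ge\Big(1+\frac1n\Big)\T-\varepsilon T_0,\qquad n\Phi+\mathcal D\le(n+1)\T+\varepsilon T_0
\end{equation}
cannot both hold on the whole interval $[t-4h,\,t+\frac3{10}h]$.
\end{proposition}

\begin{proof}
Suppose that they do, and put $V=\T-\Phi$. On that interval we then have
\begin{equation}\label{conseq}
 \Big|V+\frac\T n\Big|\le\varepsilon T_0,\qquad\mathcal D\le(n+1)\varepsilon T_0,\qquad\Phi\le4T_0 .
\end{equation}

Let $\ell=h/10$ and $t_0\in[t-31\ell,\,t+\ell]$. We pull the system back to $\D_2$ by the map
\[
 \zeta\mapsto\exp(t_0+i\theta_0+\ell\zeta),
\]
apply \eqref{local1}, and average over $\theta_0\in[0,2\pi]$. The averages of $u$, $v$, $\phi$ and $d$ are the functions $\T$, $V$, $\Phi$ and $\mathcal D$, evaluated at $t_0+\ell\Re\zeta$.

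The disk $\D_2$ is contained in a square of side $4$. So the average of the Laplacian term in the size is at most
\[
 4\ell\,\T'(t_0+2\ell)\le4\,\T(t_0+3\ell)\le8T_0 .
\]
By \eqref{conseq}, the average size is at most $8T_0+16\cdot4T_0=72T_0$.

Put $\kappa(s)=\int\chi(s+iy)\,dy$. Then $\kappa\ge0$ is supported in $(-1,1)$ and $\int\kappa=1$. The averaged inequality reads
\[
 \int V(t_0+\ell s)\,\kappa''(s)\,ds\ge-144\eta T_0-16(n+1)C_\eta\,\varepsilon T_0-\varepsilon T_0 .
\]
We choose $\varepsilon$ so small that $\big(16(n+1)C_\eta+1+\|\kappa''\|_1\big)\varepsilon\le\eta$. Then the first estimate in \eqref{conseq} gives
\[
 \int\T(t_0+\ell s)\,\kappa''(s)\,ds\le145\,n\eta\,T_0=145\cdot10^{-6}\,T_0 .
\]

We integrate this over $t_0\in[t-31\ell,\,t+\ell]$. The left-hand side becomes
\[
 \ell^2\int\kappa(s)\big[\T'(t+\ell+\ell s)-\T'(t-31\ell+\ell s)\big]ds\ \ge\ \ell^2\big[\T'(t)-\T'(t-3h)\big].
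\]
Therefore
\begin{equation}\label{flat}
 \ell\big[\T'(t)-\T'(t-3h)\big]\le32\cdot145\cdot10^{-6}\,T_0<\frac{T_0}{200}.
\end{equation}

On the other hand, convexity and $\T\ge0$ give
\[
 \T'(t)\ge\frac{\T(t)-\T(t-h)}h=\frac{T_0}{2h},\qquad\T'(t-3h)\le\frac{\T(t-h)}{2h}=\frac{T_0}{4h}.
\]
So the left-hand side of \eqref{flat} is at least $T_0/40$, which is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:three}(b) and \ref{thm:upper}}\label{sec:upper}

In both proofs $\T$ will be a non-negative convex non-decreasing function with $\T(-\infty)=0$ and $\T(+\infty)=\infty$. We define $t_j$ and $h_j$ by
\begin{equation}\label{tj}
 \T(t_j)=2^j,\qquad h_j=t_j-t_{j-1}.
\end{equation}
Then $\sum_{j\ge1}h_j=\infty$, and $h_{j+1}\le2h_j$ by convexity. If $h_{j+1}\ge h_j/2$, then $t=t_j$ and $h=h_j$ satisfy the first three conditions in \eqref{window}.

\subsection{Proof of Theorem \ref{thm:three}(b)}

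\begin{proof}
For $\{a,b,c\}=\{1,2,3\}$ put $u=v_3$, $w_a=u_b\vee u_c$ and $w_{ab}=u_c$. This is an exact system with $\phi=v_3-v_2$. Moreover,
\[
 d_{ab}\le(u_a\wedge u_b-u_c)^+\le v_2-v_1 .
\]
Since $I(r,v_1+v_2+v_3)\ge0$, it follows that $2\Phi+\mathcal D\le3\T$ everywhere.

If $\T\equiv0$, the claim follows from \eqref{half}. Otherwise $\T$ is unbounded. As $\sum h_j=\infty$, there is $j$ with $h_{j+1}\ge h_j/2$. We apply Proposition \ref{prop:window} with $n=2$, $K_0=0$, $t=t_j$ and $h=h_j$. It gives a point at which $\T\le2T_0$ and
\[
 \Phi<\tfrac32\T-\varepsilon T_0\le\big(\tfrac32-\tfrac\varepsilon2\big)\T .
\]
At the corresponding radius, $I(r,v_2)=\T-\Phi\ge-(\frac12-\frac\varepsilon2)I(r,v_3)$.
\end{proof}

\subsection{The system of a holomorphic curve}

Let $f$ be a non-degenerate curve in $\PP^n$, and let $\A$ be a finite set of at least two points. We write $\overline{ab}$ for the line through $a$ and $b$, and we put
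\begin{equation}\label{curvesystem}
 u=\log\|f\|,\qquad w_a=\log\|\pi_af\|,\qquad w_{ab}=\log\|\pi_{\overline{ab}}f\| .
\end{equation}
There is a constant $C_0$ with $\lambda_a\wedge\lambda_b\le C_0$ on $\PP^n$ for all distinct $a,b\in\A$. Hence \eqref{curvesystem} is a system with slack $C_0$. It has
\[
 \T(t)=T(e^t),\qquad\Phi(t)=\sum_{a\in\A}m(e^t,a).
\]

The next lemma is Cartan's second main theorem \cite{Ca33}, in the form given by Vojta \cite{Vo97}, applied to points and lines. We include the short proof because we need an error term without an exceptional set.

\begin{lemma}\label{lem:SMT}
There is a constant $C=C(f,\A)$ such that for $1\le r<R$,
\begin{equation}\label{SMTpoints}
 n\sum_{a\in\A}m(r,a)+I(r,d)\le(n+1)T(r)+C\Big(1+\log^+T(R)+\log R+\log^+\frac1{R-r}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For each ordered pair $(a,b)$ of distinct points of $\A$ we choose $n+1$ independent hyperplanes. We require that $n$ of them pass through $a$, and that one of these $n$ also contains $b$. Call this set $J_{ab}$. We first show that
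\begin{equation}\label{pointwise}
 n\phi+d\le\max_{a\ne b}\ \sum_{H\in J_{ab}}\lambda_H(f)+C .
\end{equation}
Fix $z$, and let $a$ be a point of $\A$ nearest to $f(z)$. Then $\lambda_b\le C_0$ at $f(z)$ for all $b\ne a$, and so $\phi\le\lambda_a+C$. For every $b\ne a$,
\[
 \sum_{H\in J_{ab}}\lambda_H\ge(n-1)\lambda_a+\lambda_{\overline{ab}}\ge n\lambda_a+d_{ab}.
\]
For pairs $b,c$ that do not contain $a$ we have $d_{bc}\le\lambda_b\vee\lambda_c\le C_0$. This proves \eqref{pointwise}.

Now let $H_0,\dots,H_n$ be linear forms defining one of the sets $J_{ab}$, and put $g_i=H_i(f)/H_0(f)$.Fix also the Wronskian $W\not\equiv0$ of $f_0,\dots,f_n$. Then
\[
 \sum_{i=0}^n\lambda_{H_i}(f)=(n+1)\log\|f\|-\log|W|+\log\Big|\det\Big(\frac{g_i^{(k)}}{g_i}\Big)_{i,k=0}^n\Big|+\text{const}.
\]
The mean $I(r,\log|W|)$ is bounded below for $r\ge1$, and $T(R,g_i)\le T(R)+O(1)$. By the lemma on the logarithmic derivative (see \cite[Chapter 3]{GO08}), each $I(r,\log^+|g_i^{(k)}/g_i|)$ is at most a constant times the bracket in \eqref{SMTpoints}. There are finitely many sets $J_{ab}$, and so \eqref{SMTpoints} follows from \eqref{pointwise}.
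\end{proof}

\begin{lemma}\label{lem:proj}
There are a non-constant meromorphic function $g$ and distinct values $b_a\in\C$, $a\in\A$, with $T(r,g)\le T(r)+O(1)$ and $\delta(b_a,g)\ge\delta(a,f)$.
\end{lemma}

\begin{proof}
Choose linear forms $H_1,H_2$ such that $H_2$ does not vanish on $\A$ and $H_1/H_2$ takes distinct values $b_a$ on $\A$. Let $g=H_1(f)/H_2(f)$. Then $g$ is non-constant and $T(r,g)\le T(r)+O(1)$. When $f(z)$ is near $a$ we have $|g(z)-b_a|\le C\dist(f(z),a)$. Hence $m(r,1/(g-b_a))\ge m(r,a)-O(1)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{proof}
Let $\varepsilon$ be as in Proposition \ref{prop:window}, and put $\varepsilon_n=\min(\varepsilon/2,1/n)$. Suppose that the theorem fails. Then there is a finite set $\A$ with
\begin{equation}\label{toolarge}
 \sum_{a\in\A}\delta(a,f)>1+\frac1n-\varepsilon_n\ge1 .
\end{equation}
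At least two points of $\A$ have positive deficiency. We use the system \eqref{curvesystem} and the notation \eqref{tj}.

\emph{Step 1: growth of $f$.} The function $g$ of Lemma \ref{lem:proj} has two deficient values. By a theorem of Edrei and Fuchs \cite{EF59}, a meromorphic function with two deficient values has positive lower order. Hence there is $\mu>0$ such that $\T(t)\ge e^{\mu t}$ for large $t$. It follows that $t_j=O(j)$. In particular there is $\Lambda\ge2$ such that $h_j\le\Lambda$ for infinitely many $j$.

\emph{Step 2: choice of the radii.} We claim that there are infinitely many $j\ge1$ with
\begin{equation}\label{goodj}
 h_{j+1}\ge h_j/2,\qquad2^{-j}\le h_j\le\Lambda .
\end{equation}

Suppose first that $h_j>\Lambda$ for infinitely many $j$. Then $h_j\le\Lambda<h_{j+1}$ for infinitely many $j$. These indices satisfy \eqref{goodj}, since $h_j\ge h_{j+1}/2>1$.

Otherwise $h_j\le\Lambda$ for all large $j$. The sequence $2^jh_j$ is unbounded because $\sum h_j=\infty$. So there are infinitely many $j$ with $2^{j+1}h_{j+1}\ge\max(4,2^jh_j)$. For these, $h_{j+1}\ge h_j/2$ and $h_j\ge h_{j+1}/2\ge2^{-j}$. This proves the claim.

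\emph{Step 3: conclusion.} Take a large $j$ as in \eqref{goodj}, and put $t=t_j$, $h=h_j$ and $T_0=2^j$. The constant $K_0$ does not depend on $j$, so \eqref{window} holds.

The interval $[t-4h,\,t+\frac3{10}h]$ moves to infinity with $j$, and $\T\le2T_0$ on it. By \eqref{toolarge} we have $\Phi\ge(1+\frac1n-\varepsilon_n)\T$ there, which gives the first inequality in \eqref{nearly}.

For the second inequality we use Lemma \ref{lem:SMT}, with $\log r$ in this interval and $R=e^{t+h/2}$. Then
\[
 T(R)\le2^{j+1},\qquad\log R=O(j),\qquad R-r\ge h/5\ge2^{-j}/5 .
\]
So the error term in \eqref{SMTpoints} is $O(j)$, which is less than $\varepsilon T_0$ for large $j$. Thus both inequalities in \eqref{nearly} hold on the whole interval. This contradicts Proposition \ref{prop:window}, and the theorem is proved.
\end{proof}

\section{Concluding remarks and open questions}

The value of $D_n$ remains unknown, already for $n=2$. Our examples exceed $1$ only by a small amount, because the dominating function in Section \ref{sec:constr} must be very large to absorb the poles that Runge's theorem introduces. Explicit bounds on either side would be of interest.

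By Theorem \ref{thm:lower} and Remark \ref{rem:order}, the infimum of the orders of curves in $\PP^2$ whose point deficiencies add up to more than $1$ lies in $[\frac12,1]$. We do not know its value, nor whether \eqref{conj} holds for functions with $|u_j(z)|\le|z|$.

For linear subspaces of codimension $k$ in general position, the classical bound for the sum of the deficiencies is $(n+1)/k$. Our results for $k=n$ suggest that, whenever $k$ does not divide $n+1$, the true supremum lies strictly between this number and its integer part. We have not proved this for any other $k$.

\end{document}
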